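\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Mf}{\mathrm{M}_f(\R^d)}
\newcommand{\Ku}{\mathcal{K}}
\newcommand{\Reg}{\mathfrak{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}

\title[Supercritical perimeters and flows at one radius]{Convergence of supercritical fractional perimeters and flows by reduction to one radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of De Luca, Kubin and Ponsiglione on $s$-fractional perimeters with $s\ge1$, truncated at a core radius $r$. As $r\to0^+$, the rescaled perimeters enjoy compactness and $\Gamma$-converge to a multiple of the Euclidean perimeter, and their level set flows converge to the mean curvature flow.

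The truncated kernel is a superposition of characteristic functions of balls, and the mean value theorem replaces it by a single small ball. Compactness, the two $\Gamma$-inequalities and the convergence of the curvatures then take a few lines each.

The argument also covers varying exponents and anisotropic kernels.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this note is the nonlocal energy
\[
\int_E\int_{E^c}\frac{1}{|x-y|^{d+s}}\ud y\ud x
\]
of a set $E\subset\R^d$. For $0<s<1$ it is the fractional perimeter of \cite{CRS}, while for $s\ge1$ it diverges on every nontrivial set. De Luca, Kubin and Ponsiglione \cite{DKP} made it finite by using the kernel $k^s_r(t)=\max\{t,r\}^{-d-s}$, and obtained two main results as $r\to0^+$. The first is compactness and $\Gamma$-convergence to the perimeter \cite[Theorem 1.5]{DKP}. The second is convergence of the associated flows to the mean curvature flow \cite[Theorem 4.7]{DKP}. We reprove both, with the same hypotheses and conclusions.

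In \cite{DKP} each part has its own method. Compactness comes from a discretization into cubes, together with nonlocal Poincar\'e and isoperimetric inequalities, the latter resting on \cite{AB,GM}. The lower bound comes from a blow-up and a cell estimate, and the upper bound from an expansion of the energy and the density of smooth sets. The curvatures are handled by integrating the kernel between paraboloids.

Other routes are known. For $s>1$ the kernels are rescalings of one kernel with finite first moment, a situation studied in \cite{AB,BP,MRT,GS}. This excludes $s=1$, where the energy is spread over all scales between $r$ and $1$. For all $s\ge 1$, the first result can be derived from the theory of Bourgain, Brezis and Mironescu \cite{BBM,Da}. Compactness is then a theorem of Ponce \cite{P1}. The lower bound is obtained by mollifying at an auxiliary scale, using Jensen's inequality and the limit formula for smooth functions, and passing to a second limit; see \cite{P2} and the recent \cite{AFL,LW}. Limits of nonlocal flows are studied in \cite{DFM,Im,CP,CDNP}, and general concentrating kernels are treated in \cite{CGL} through nonlocal directional curvatures.

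Our proof uses one observation for all four parts and all $s\ge1$. We have
\begin{equation}\label{cake}
k^s_r(|z|)=(d+s)\int_r^{+\infty}\frac{\chi_{B(0,\rho)}(z)}{\rho^{d+1}}\,\frac{\ud\rho}{\rho^s}\,,
\end{equation}
so the core radius is only an endpoint of integration. Along any given sequence of sets, the mean value theorem lets us replace this integral by one radius $\rho_n\to0$, which depends on the sets. The kernel is then the characteristic function of a ball. No difference remains between $s=1$ and $s>1$, and $n\to+\infty$ is the only limit to be taken.

The ingredients have precedents. Dyadic decompositions of the critical kernel appear in \cite{GM,DKP}, and with a selection of good scales in \cite{CGM}. Layer-cake formulas reduce nonlocal energies of a fixed function to single-scale ones, up to constants, in the metric setting of \cite{DS,LPZ}. Averages over an auxiliary length are used for Gagliardo seminorms in \cite{BS}. The arguments that we use at one radius are also known: smoothing at the scale of the kernel \cite{AB,BP,GS}, testing difference quotients against smooth functions (as is done for a fixed function in \cite{LW}), and reading the mean curvature from volumes of small balls \cite{HT}. The contribution of this note is to make the reduction asymptotically exact along varying sets, for energies and curvatures at once, so that these elementary facts suffice.

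\vskip5pt
Section \ref{sc:per} states the $\Gamma$-convergence theorem and proves the reduction to one radius (Lemma \ref{one}). Sections \ref{sc:comp} and \ref{sc:gamma} prove the theorem, using only Rellich's theorem, Fatou's lemma and the basic properties of the total variation.

\vskip5pt
Section \ref{sc:flow} proves the convergence of the curvatures. As in \cite{DKP,CGL}, the passage from curvatures to flows is made by the abstract well-posedness and stability theory of \cite{CMP,CDNP}, which involves no kernel. It is recalled in Theorem \ref{abstract}, and it is the only result beyond textbook facts that we quote.

\vskip5pt
Section \ref{sc:ext} treats varying exponents and anisotropic kernels.

\vskip10pt
{\bf Notation:} Throughout, $d\ge2$ and $\Mf$ is the class of measurable subsets of $\R^d$ with finite measure. We write $z=(z',z_d)$, and $\|\cdot\|_1$ for the norm of $L^1(\R^d)$. The unit balls of $\R^d$ and $\R^{d-1}$ are $B$ and $B'$, with volumes $\omega_d$ and $\omega_{d-1}$. For $i,j<d$ and $|\nu|=1$,
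\begin{equation}\label{moments}
\int_{B'}z_iz_j\ud z'=\frac{\omega_{d-1}}{d+1}\,\delta_{ij}\,,\qquad
\int_B|z\cdot\nu|\ud z=\int_{B'}(1-|z'|^2)\ud z'=\frac{2\omega_{d-1}}{d+1}\,.
\end{equation}
The perimeter is $\Per(E):=|\D\chi_E|(\R^d)\in[0,+\infty]$. When it is finite, $\D\chi_E=-\nu_E|\D\chi_E|$, where $\nu_E$ is the outer unit normal. We discard finitely many terms of a sequence without comment.

\section{Supercritical perimeters and reduction to one radius}\label{sc:per}

Fix $s\ge1$. For $r>0$ and $E\in\Mf$, let $k^s_r(t):=\max\{t,r\}^{-d-s}$ and
\[
\tilde J^s_r(E):=\int_E\int_{E^c}k^s_r(|x-y|)\ud y\ud x\,,\qquad
\sigma^s(r):=\begin{cases}|\log r|&\text{if }s=1,\\[2pt] \dfrac{d+s}{d+1}\,\dfrac{r^{1-s}}{s-1}&\text{if }s>1.\end{cases}
\]

\begin{theorem}[{\cite[Theorem 1.5]{DKP}}]\label{main}
Let $s\ge1$ and $r_n\to0^+$.
\begin{itemize}
\item[(i)] (Compactness) If the measurable sets $E_n$ lie in a fixed bounded set and $\tilde J^s_{r_n}(E_n)\le M\sigma^s(r_n)$ for a constant $M$, then a subsequence of $\chi_{E_n}$ converges in $L^1(\R^d)$ to $\chi_E$, where $E\in\Mf$ has finite perimeter.
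\item[(ii)] (Lower bound) If $E_n,E\in\Mf$ and $\chi_{E_n}\to\chi_E$ in $L^1(\R^d)$, then
\[
\liminf_{n\to+\infty}\frac{\tilde J^s_{r_n}(E_n)}{\sigma^s(r_n)}\ge\omega_{d-1}\Per(E)\,.
\]
\item[(iii)] (Upper bound) Each $E\in\Mf$ admits sets $E_n\in\Mf$ with $\chi_{E_n}\to\chi_E$ in $L^1(\R^d)$ and
\[
\lim_{n\to+\infty}\frac{\tilde J^s_{r_n}(E_n)}{\sigma^s(r_n)}=\omega_{d-1}\Per(E)\,.
\]
\end{itemize}
\end{theorem}

The kernel enters the proof only through the next lemma. For $F\in L^\infty(\R^d)$ and $\rho>0$ we set
\[
A_\rho(F):=\frac{d+1}{\rho^{d+1}}\int_{B(0,\rho)}F(z)\ud z=\frac{d+1}{\rho}\int_BF(\rho z)\ud z\,.
\]

\begin{lemma}[One radius]\label{one}
Let $r_n\to0^+$ and let $\{F_n\}_{n\in\N}$ be bounded in $L^\infty(\R^d)$. Then there are radii $\rho_n\to0^+$ such that
\[
\frac1{\sigma^s(r_n)}\int_{\R^d}F_n(z)\,k^s_{r_n}(|z|)\ud z=(1+o(1))\,A_{\rho_n}(F_n)+o(1)\,.
\]
\end{lemma}

\begin{proof}
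Let $c:=\frac{d+s}{d+1}$, $\sigma_n:=\sigma^s(r_n)\to+\infty$ and $\delta_n:=\sigma_n^{-1/(2s)}\to0$. By \eqref{cake} and Fubini's theorem,
\begin{equation}\label{average}
\int_{\R^d}F_n(z)\,k^s_{r_n}(|z|)\ud z=c\int_{r_n}^{+\infty}A_\rho(F_n)\,\rho^{-s}\ud\rho\,.
\end{equation}
Since $c\int_{r_n}^1\rho^{-s}\ud\rho=\sigma_n+O(1)$ and $\int_{\delta_n}^1\rho^{-s}\ud\rho\le\delta_n^{-s}=\sqrt{\sigma_n}$, we have
\[
c\int_{r_n}^{\delta_n}\rho^{-s}\ud\rho=(1+o(1))\,\sigma_n\,,
\]
and in particular $r_n<\delta_n$. The function $\rho\mapsto A_\rho(F_n)$ is continuous. By the mean value theorem, the interval $[r_n,\delta_n]$ therefore contributes $(1+o(1))\,\sigma_nA_{\rho_n}(F_n)$ to \eqref{average}, for some $\rho_n\in[r_n,\delta_n]$. Since $|A_\rho(F_n)|\le C/\rho$, the half-line $(\delta_n,+\infty)$ contributes $O(\delta_n^{-s})=o(\sigma_n)$.
\end{proof}

To apply the lemma to perimeters, we introduce the difference quotients
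\[
\partial_z^\rho u(x):=\frac{u(x+\rho z)-u(x)}{\rho}\,.
\]
For $E\in\Mf$, the function $F(z):=\frac12\|\chi_E(\cdot+z)-\chi_E\|_1$ is bounded by $|E|$. Moreover $\tilde J^s_r(E)=\int F(z)k^s_r(|z|)\ud z$, and $A_\rho(F)$ equals
\[
P_\rho(E):=\frac{d+1}2\int_B\|\partial^\rho_z\chi_E\|_1\ud z\,.
\]
Hence, whenever $r_n\to0^+$ and $\sup_n|E_n|<+\infty$, there are $\rho_n\to0^+$ with
\begin{equation}\label{red}
\frac{\tilde J^s_{r_n}(E_n)}{\sigma^s(r_n)}=(1+o(1))\,P_{\rho_n}(E_n)+o(1)\,.
\end{equation}

\section{Proof of compactness}\label{sc:comp}

Fix $\eta\in C_c^\infty(B)$ with $\int\eta=1$. Given $E_n\in\Mf$ and $\rho_n>0$, let
\[
v_n(x):=\int_B\eta(z)\,\chi_{E_n}(x+\rho_nz)\ud z\,.
\]
Since $\int\eta=1$ and $\int\D\eta=0$,
\[
v_n-\chi_{E_n}=\rho_n\int_B\eta(z)\,\partial^{\rho_n}_z\chi_{E_n}\ud z\,,\qquad
\D v_n=-\int_B\D\eta(z)\,\partial^{\rho_n}_z\chi_{E_n}\ud z\,.
\]
Thus, for a constant $C$ depending only on $d$ and $\eta$,
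\begin{equation}\label{smooth}
\|v_n-\chi_{E_n}\|_1\le C\rho_nP_{\rho_n}(E_n)\,,\qquad\|\D v_n\|_1\le CP_{\rho_n}(E_n)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $\rho_n$ from \eqref{red}, so that $P_{\rho_n}(E_n)$ is bounded. The functions $v_n$ are supported in a fixed ball, and they are bounded in $W^{1,1}(\R^d)$ by \eqref{smooth}. By Rellich's theorem a subsequence converges in $L^1(\R^d)$. Its limit lies in $BV(\R^d)$, by lower semicontinuity of the total variation. By \eqref{smooth} the corresponding $\chi_{E_n}$ have the same limit, which is therefore a characteristic function.
\end{proof}

\section{Proof of the $\Gamma$-convergence}\label{sc:gamma}

If $E$ has finite perimeter, then $|z\cdot\D\chi_E|=|z\cdot\nu_E|\,|\D\chi_E|$. Fubini's theorem and \eqref{moments} give
\begin{equation}\label{cauchy}
\frac{d+1}2\int_B|z\cdot\D\chi_E|(\R^d)\ud z=\omega_{d-1}\Per(E)\,.
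\end{equation}
Both bounds follow by comparing this integrand with that of $P_\rho$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Passing to a subsequence, we may assume that the lower limit is a finite limit $L$. By \eqref{red}, $P_{\rho_n}(E_n)\to L$ for some $\rho_n\to0^+$. By \eqref{smooth}, $v_n\to\chi_E$ in $L^1(\R^d)$ with $\|\D v_n\|_1$ bounded, so $E$ has finite perimeter. For $z\in B$ and $\psi\in C^1_c(\R^d)$ with $|\psi|\le1$,
\[
\|\partial_z^{\rho_n}\chi_{E_n}\|_1\ge\int_{\R^d}\psi\,\partial_z^{\rho_n}\chi_{E_n}\ud x=\int_{E_n}\partial_{-z}^{\rho_n}\psi\ud x\longrightarrow-\int_Ez\cdot\D\psi\ud x\,.
\]
Taking the supremum over $\psi$, we get $\liminf_n\|\partial_z^{\rho_n}\chi_{E_n}\|_1\ge|z\cdot\D\chi_E|(\R^d)$. Fatou's lemma and \eqref{cauchy} yield $L\ge\omega_{d-1}\Per(E)$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
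Take $E_n:=E$. By (ii), it suffices to bound the upper limit when $\Per(E)<+\infty$. The function $\partial_z^\rho\chi_E$ is the average over $t\in(0,\rho)$ of the translates by $-tz$ of the measure $z\cdot\D\chi_E$. Hence $\|\partial_z^\rho\chi_E\|_1\le|z\cdot\D\chi_E|(\R^d)$. By \eqref{cauchy}, $P_\rho(E)\le\omega_{d-1}\Per(E)$ for every $\rho>0$, and \eqref{red} concludes the proof.
\end{proof}

\subsection{Pointwise limit and sets of finite perimeter}

Since the recovery sequence is constant, we have also proved the following.

\begin{corollary}
For all $s\ge1$ and $E\in\Mf$,
\[
\lim_{r\to0^+}\frac{\tilde J^s_r(E)}{\sigma^s(r)}=\omega_{d-1}\Per(E)\in[0,+\infty]\,.
\]
\end{corollary}

For $s=1$ and nonsmooth $E$, \cite[Theorem 3.4]{DKP} gives upper and lower bounds with different constants. The equality can also be derived from D\'avila's theorem \cite{Da}.

\section{Convergence of the curvatures and of the flows}\label{sc:flow}

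Let $\Reg$ be the class of closures of open sets with compact $C^2$ boundary. We say that $E_n\to E$ in $\Reg$ if $E_n=\Phi_n(E)$ for diffeomorphisms $\Phi_n$ of $\R^d$ with $\|\Phi_n-\Id\|_{C^2}\to0$. For $E\in\Reg$ and $x\in\partial E$, let
\[
\Ku^s_r(x,E):=\int_{\R^d}\big(\chi_{E^c}(y)-\chi_E(y)\big)\,k^s_r(|x-y|)\ud y\,,
\]
and let $\Ku^1(x,E)$ be the sum of the principal curvatures of $\partial E$ at $x$, with the sign that makes it positive on balls.

\subsection{Structural properties}

We call a real function $H(x,E)$ of $E\in\Reg$ and $x\in\partial E$ an \emph{admissible curvature} if it has the following properties. They are those of \cite[Section 2]{CDNP}, with (B) in a stronger form.
\begin{itemize}
\item[(M)] $H(x,F)\le H(x,E)$ if $E\subset F$ and $x\in\partial E\cap\partial F$.
\item[(T)] $H(x+y,E+y)=H(x,E)$ for all $y\in\R^d$.
\item[(S)] $H(x,\overline{E^c})=-H(x,E)$.
\item[(B)] $H\ge0$ on balls.
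\item[(C)] $H(x,E_n)\to H(x,E)$ if $E_n\to E$ in $\Reg$ and $x\in\partial E\cap\partial E_n$ for all $n$.
\item[(C$'$)] For each $R>0$ there is a modulus of continuity $m_R$ such that
\[
|H(\Phi(x),\Phi(E))-H(x,E)|\le m_R(\|\Phi-\Id\|_{C^2})
\]
whenever $E$ has interior and exterior tangent balls of radius $R$ at $x$, and $\Phi$ is a $C^2$ diffeomorphism equal to the identity outside $B(x,1)$.
\end{itemize}

\begin{proposition}\label{adm}
The curvatures $\Ku^s_r$ and $\Ku^1$ are admissible.
\end{proposition}

\begin{proof}
For $\Ku^s_r$, properties (M), (T) and (S) are immediate. Property (B) holds because the kernel is even and a ball lies on one side of each tangent plane. Suppose that $\ep:=\|\D\Phi-\Id\|_\infty\le\frac12$. Then $|\Phi(x)-\Phi(y)|/|x-y|$ and $\det\D\Phi$ are $1+O(\ep)$, so that, uniformly in $x$ and $y$,
\begin{equation}\label{ratio}
k^s_r(|\Phi(x)-\Phi(y)|)\det\D\Phi(y)=(1+O(\ep))\,k^s_r(|x-y|)\,.
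\end{equation}
The kernel is integrable, so a change of variables gives
\[
|\Ku^s_r(\Phi(x),\Phi(E))-\Ku^s_r(x,E)|\le C(d,s,r)\,\ep\,.
\]
This also holds for $\ep>\frac12$, since $\Ku^s_r$ is bounded, and (C$'$) follows. So does (C), because $\Ku^s_r(\cdot,E)$ is continuous, being the convolution of a bounded function with an integrable one.

For $\Ku^1$ all the properties are classical. In particular, in (C$'$) the second fundamental form at $x$ is bounded by $1/R$. By the chain rule, a diffeomorphism $\Phi$ close to the identity changes this form and the normal by $O\big((1+1/R)\|\Phi-\Id\|_{C^2}\big)$.
\end{proof}

\subsection{Convergence to the mean curvature}

\begin{theorem}\label{curv}
Let $s\ge1$ and $r_n\to0^+$. If $E_n\to E$ in $\Reg$ and $x\in\partial E\cap\partial E_n$ for all $n$, then
\[
\lim_{n\to+\infty}\frac{\Ku^s_{r_n}(x,E_n)}{\sigma^s(r_n)}=\omega_{d-1}\Ku^1(x,E)\,.
\]
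\end{theorem}

\begin{proof}
Choose coordinates with $x=0$ and $\nu_E(0)=e_d$. Rotations about $0$ do not change $\Ku^s_{r_n}(0,E_n)$. Applying to $E_n$ rotations that tend to the identity, we may thus assume $\nu_{E_n}(0)=e_d$. In a fixed neighborhood of $0$, the sets $E_n$ and $E$ are then the subgraphs of functions $f_n$ and $f$ which vanish at $0$ together with their gradients, and $f_n\to f$ in $C^2$.

Let $F_n:=\chi_{E_n^c}-\chi_{E_n}$. By Lemma \ref{one}, it suffices to find the limit of $A_{\rho_n}(F_n)$ for $\rho_n\to0^+$. For $z'\in B'$, let $h_n(z')$ be the number $f_n(\rho_nz')/\rho_n$ truncated at $\pm\sqrt{1-|z'|^2}$. On the vertical chord of $B$ through $z'$, the function $F_n(\rho_nz)$ equals $-1$ below the height $h_n(z')$ and $1$ above it. Hence
\[
A_{\rho_n}(F_n)=-2(d+1)\int_{B'}\frac{h_n(z')}{\rho_n}\ud z'\,.
\]
By Taylor's formula, $h_n(z')/\rho_n$ is uniformly bounded and tends to $\frac12\D^2f(0)z'\cdot z'$ for each $z'\in B'$. Dominated convergence and \eqref{moments} give
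\[
A_{\rho_n}(F_n)\to-\omega_{d-1}\Delta f(0)=\omega_{d-1}\Ku^1(0,E)\,.\qedhere
\]
\end{proof}

\subsection{Convergence to the mean curvature flow}

Let $u_0\in C(\R^d)$ be equal to a constant $C_0$ outside a ball $B(0,R_0)$. The level set flow of a curvature $H$ is the problem
\begin{equation}\label{flow}
\begin{cases}
\partial_tu(x,t)+|\D u(x,t)|\,H\big(x,\{y:u(y,t)\ge u(x,t)\}\big)=0,\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
understood in the viscosity sense of \cite[Definition 2.3]{CDNP}.

\begin{theorem}[{\cite[Theorems 2.9 and 3.2]{CDNP}}]\label{abstract}
\leavevmode
\begin{itemize}
\item[(a)] If $H$ is admissible, then \eqref{flow} has a unique viscosity solution $u$, and $u(\cdot,t)=C_0$ outside $B(0,R_0e^t)$.
\item[(b)] Let $H_n$ and $H$ be admissible. Assume that $H_n(x,E_n)\to H(x,E)$ whenever $E_n\to E$ in $\Reg$ and $x\in\partial E\cap\partial E_n$ for all $n$, and that
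\begin{equation}\label{ub}
\sup_n\,\sup_{|x|=R}H_n(x,\overline B(0,R))<+\infty\qquad\text{for every }R>0\,.
\end{equation}
Then the solutions for $H_n$ converge to the solution for $H$, locally uniformly in $\R^d\times[0,+\infty)$.
\end{itemize}
\end{theorem}

The second main result is now a direct consequence.

\begin{theorem}[{\cite[Theorem 4.7]{DKP}}]\label{mainflow}
Let $s\ge1$. Let $u^s_r$ and $u$ solve \eqref{flow} with $H=\Ku^s_r$ and $H=\omega_{d-1}\Ku^1$, respectively. Then, for every $T>0$,
\[
u^s_r\Big(x,\frac t{\sigma^s(r)}\Big)\to u(x,t)\qquad\text{uniformly in }\R^d\times[0,T]\text{ as }r\to0^+.
\]
\end{theorem}

\begin{proof}
Let $r_n\to0^+$. The rescaled functions solve \eqref{flow} for $H_n:=\Ku^s_{r_n}/\sigma^s(r_n)$. These curvatures are admissible by Proposition \ref{adm}, and they converge to $\omega_{d-1}\Ku^1$ by Theorem \ref{curv}. On a ball, $H_n$ is independent of the boundary point and converges, so \eqref{ub} holds. Theorem \ref{abstract}(b) gives locally uniform convergence. By (a), for $t\le T$ all the solutions equal $C_0$ outside $B(0,R_0e^T)$, so the convergence is uniform.
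\end{proof}

\section{Varying exponents and anisotropic kernels}\label{sc:ext}

The convergence theorems of \cite[Sections 5 and 6]{DKP} follow in the same way.

\subsection{Varying exponents}

For $0<r<1$ and $s\ge1$, let
\[
\beta(r,s):=\frac{d+s}{d+1}\int_r^1\rho^{-s}\ud\rho+\frac1{d+1}\,.
\]
This is the scaling used in \cite{DKP} when $r\to0^+$ and $s\to1^+$ together.

\begin{theorem}
Let $r_n\to0^+$ and let $\{s_n\}_{n\in\N}\subset[1,+\infty)$ be bounded. Then Theorems \ref{main}, \ref{curv} and \ref{mainflow} hold along the kernels $k^{s_n}_{r_n}$, with the scaling $\beta(r_n,s_n)$.
\end{theorem}

\begin{proof}
Since $\beta(r_n,s_n)\ge|\log r_n|\to+\infty$, the proof of Lemma \ref{one} applies word for word with $s=s_n$ and $\sigma_n=\beta(r_n,s_n)$. The only other use of the kernel is Proposition \ref{adm}, which is applied for each fixed $n$.
\end{proof}

\subsection{Anisotropic kernels}

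Let $g$ be continuous, positive, even and $0$-homogeneous on $\R^d\setminus\{0\}$. Define
\begin{gather*}
\varphi^g(\nu):=\frac12\int_{\partial B}g(\xi)\,|\xi\cdot\nu|\ud\mathcal H^{d-1}(\xi)\,,\qquad
\Per^g(E):=\int_{\R^d}\varphi^g(\nu_E)\ud|\D\chi_E|\,,\\
\Ku^{g,1}(x,E):=\int_{\partial B\cap\nu_E(x)^\perp}g(\xi)\,\mathrm{II}_x(\xi,\xi)\ud\mathcal H^{d-2}(\xi)\,.
\end{gather*}
Here $\Per^g(E):=+\infty$ if $\Per(E)=+\infty$, and $\mathrm{II}_x$ is the second fundamental form of $\partial E$ at $x$, positive on balls.

\begin{theorem}
Theorems \ref{main}, \ref{curv} and \ref{mainflow} hold for the kernels $g(z)k^s_r(|z|)$, with $\Per^g$ and $\Ku^{g,1}$ in place of $\omega_{d-1}\Per$ and $\omega_{d-1}\Ku^1$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{one} to $gF_n$. This replaces $\mathrm{d}z$ by $g(z)\ud z$ in the definition of $P_\rho$. The bounds \eqref{smooth} persist because $\min g>0$. Since $\frac{d+1}2\int_Bg(z)|z\cdot\nu|\ud z=\varphi^g(\nu)$, the weighted form of \eqref{cauchy} has right-hand side $\Per^g(E)$. The proof of Theorem \ref{main} is otherwise unchanged.

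In the proof of Theorem \ref{curv}, the rotations turn $g$ into even weights $g_n$ converging uniformly to $g$. Subtracting $\int_Bg_n(z)\operatorname{sign}(z_d)\ud z=0$, we obtain
\begin{align*}
A_{\rho_n}(g_nF_n)&=-\frac{2(d+1)}{\rho_n}\int_{B'}\int_0^{h_n(z')}g_n(z',t)\ud t\ud z'\\
&\longrightarrow-(d+1)\int_{B'}g(z',0)\,\D^2f(0)z'\cdot z'\ud z'=\Ku^{g,1}(0,E)\,.
\end{align*}

The proof of Proposition \ref{adm} applies to the new curvatures. Indeed, $g$ is positive and uniformly continuous on $\partial B$, so \eqref{ratio} holds with a modulus of continuity in place of $O(\ep)$. Finally, the nonlocal curvature of a ball at $x$ is twice the integral of the kernel centered at $x$ over the supporting half-space minus the ball. It is thus at most $\max g$ times the isotropic one. This gives \eqref{ub}, and Theorem \ref{abstract} applies as before.
\end{proof}

\end{document}
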